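\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\DB}{\textsc{Diverse Bases}}
\newcommand{\WDB}{\textsc{Weighted Diverse Bases}}

\title{Diverse Bases Parameterized by the Number of Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \DB{} problem asks whether a matroid has $k$ bases whose pairwise symmetric differences have size at least $d$. Fomin, Golovach, Panolan, Philip and Saurabh proved that it is fixed-parameter tractable (FPT) in $k+d$, also with weights. They asked whether $d$ can be removed from the parameter, and whether even three diverse spanning trees can be found in polynomial time.

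We remove $d$ from the parameter at the price of at most two bases and no loss in distance. If a matroid has $k+2$ bases at pairwise distance at least $d$, we find $k$ such bases in time FPT in $k$ alone. For even $k$ it suffices that $k+1$ exist. Behind the latter result is an exact formula: for large matroids whose densities avoid a few critical values, the optimum equals the Plotkin-type averaging bound. We also give an exact algorithm that is FPT in $k$ plus the permitted size of a pairwise intersection, and a polynomial-time exact algorithm for three bases. With weights, the problem is NP-hard for three spanning trees, and giving up a constant number of trees does not make it tractable.

All algorithms are deterministic and need only an independence oracle. Whether the exact unweighted problem is FPT in $k$ on all matroids remains open.
\end{abstract}

\section{Introduction}

By a theorem of Edmonds~\cite{Edmonds65}, a counting condition decides whether a matroid has $k$ disjoint bases, and such bases can be found in polynomial time. When they do not exist, the natural substitute is a collection of $k$ bases that are as far from each other as possible. The known FPT algorithms for this task take time exponential in the distance. This is a serious restriction, because in the instances closest to Edmonds's theorem the distance is nearly twice the rank. We study what can be done when only the number of bases is small.

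\paragraph*{Our problem.}
The following problem is the unweighted case of a problem of Fomin et al.~\cite{Fomin}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\DB\\[2pt]
\emph{Input:} A matroid $M$ on a set $E$, given by an independence oracle, and integers $k\ge1$, $d\ge0$.\\
\emph{Task:} Determine whether $M$ has bases $B_1,\dots,B_k$ with $|B_i\sd B_j|\ge d$ whenever $i\ne j$.}}
\end{center}

In \WDB{} the elements have positive integer weights, and $B_i\sd B_j$ must have weight at least $d$. Fomin et al.\ asked whether that problem is FPT in $k$ alone, for which constant $k$ the two versions are polynomial, and in particular whether the unweighted problem is polynomial for three spanning trees.

Let $d_k(M)$ be the largest $d$ for which $(M,k,d)$ is a yes-instance. We call $|B_i\cap B_j|$ an \emph{overlap}. If $r$ is the rank function, then $d_k(M)=2(r(E)-t_k(M))$, where $t_k(M)$ is the least possible value of the largest overlap among $k$ bases. Let $\Phi_k(M)$ be the least possible \emph{sum} of the $\binom k2$ overlaps. This number can be computed in polynomial time~\cite{Hanaka}, and it gives the \emph{averaging bound}
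\begin{equation}\label{eq:plotkin}
t_k(M)\ \ge\ \Big\lceil \Phi_k(M)\Big/\tbinom k2\Big\rceil .
\end{equation}
For binary codes this is Plotkin's bound~\cite{Plotkin}.

\paragraph*{Our results.}
Our main algorithm has a running time that does not depend on the distance.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Given $M$ and $k\ge2$, one can find $k$ bases with pairwise distances at least $d_{k+2}(M)$ in time $2^{\Oh(k^8\log k)}\cdot|E|^{\Oh(1)}$. If $k$ is even, one can find $k$ bases with pairwise distances at least $d_{k+1}(M)$ in time $f(k)\cdot|E|^{\Oh(1)}$, for a computable function $f$.
\end{restatable}

By trying $k=2,3,\dots$ we can therefore find, for any $d\ge1$, a collection of bases at pairwise distance at least $d$ whose size is within two of the maximum. The time is FPT in that maximum.

The second statement rests on a structural theorem, which says that \eqref{eq:plotkin} is an equality for a wide class of matroids. Let $z$ be the point of least Euclidean norm in the base polytope of $M$. The \emph{load} of an element $e$ is $\lambda(e)=kz(e)$. It is the number of bases that would contain $e$ if $k$ bases could be spread over $E$ in the most even fractional way. The \emph{core} consists of the elements with $1<\lambda(e)<k-1$. A core element is \emph{$\delta$-regular} if its load is at distance at least $\delta$ from every integer and $\lfloor\lambda(e)\rfloor\ne(k-1)/2$. The last condition is void for even $k$.

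\begin{restatable}{theorem}{thmexact}\label{thm:exact}
For every $k\ge4$ and rational $\delta>0$ there are computable $n_0$ and $\varepsilon>0$ with the following property. Suppose that the core of $M$ has $n\ge n_0$ elements, and that all but at most $\varepsilon n$ of them are $\delta$-regular. Then $M$ has $k$ bases whose overlaps sum to $\Phi_k(M)$ and differ from each other by at most one. In particular, equality holds in \eqref{eq:plotkin}. The bases can be found in time $f(k,\delta)\cdot|E|^{\Oh(1)}$.
\end{restatable}

For example, in a $D$-regular $D$-edge-connected graph on $v$ vertices all loads equal $2k(v-1)/(Dv)$. If $D\ge5$ and $D$ does not divide $2k$, then for large $v$ the core is empty or Theorem~\ref{thm:exact} applies. So we obtain $k$ optimally diverse spanning trees.

Neither condition in the definition of regularity can simply be dropped. Take a path of $5m$ doubled edges with $m$ odd, and let $k$ be $5$ or $6$, so that all loads are $5/2$ or $3$. The spanning trees are the binary words of length $5m$. Equality in \eqref{eq:plotkin} would give $k$ words with all Hamming distances equal to $3m$. But the distances among three binary words have an even sum.

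Our next result is exact on all matroids. It covers the range opposite to that of~\cite{Fomin}, where the bases are required to be nearly disjoint.

\begin{restatable}{theorem}{thmoverlap}\label{thm:overlap}
For $t\ge1$, one can decide whether $t_k(M)\le t$ in time $2^{\Oh(k^4t^2\log(kt))}\cdot|E|^{\Oh(1)}$.
\end{restatable}

Finally, two short arguments settle the case of three bases. The first is an application of the equitability theorem of Akrami, Liu, Raj and V\'egh~\cite{ALRV}.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
For $k=3$, equality holds in \eqref{eq:plotkin} for every matroid, and three optimal bases can be found in polynomial time.
\end{restatable}

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Fix $q\ge1$. Given an edge-weighted multigraph and an integer $d$, it is NP-hard to distinguish whether the largest collection of spanning trees at pairwise weighted distance at least $d$ has at least $3q$ or at most $2q$ members.
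\end{restatable}

Thus, unless $\mathsf{P}=\mathsf{NP}$, \WDB{} is not FPT in $k$, and Theorem~\ref{thm:main} has no weighted analogue with any constant in place of two.

\paragraph*{Our methods.}
The loads split a matroid into layers that can be treated separately. Inside a layer, rounding in the matroid intersection polytope makes all overlaps equal up to a polylogarithmic error. The main work is to remove this error.

Suppose that every element of a layer lies in $p$ or $p+1$ bases. Replacing an element of the second kind by one of the first kind, in a single basis, preserves the sum of the overlaps and redistributes them. We measure the supply of each type of such exchange by a rank, so that small modifications of the bases cannot destroy a large supply. We then create, one type at a time, a supply that is rich enough to correct every small error. This plan follows the absorbing method~\cite{RRS}. New types come from Greene's multiple exchange property, which lets us choose what leaves a basis but not what enters it. We cancel the effect of the uncontrolled elements by mixing several exchanges according to a linear dependence.

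For Theorem~\ref{thm:main}, a small core is searched exhaustively. On a large core, either the averaging bounds for $k$ and for more bases are far apart, so that the error is harmless, or Theorem~\ref{thm:exact} applies. For Theorem~\ref{thm:overlap}, an uncrossing argument shows that a layer with loads very close to one can place its unavoidable overlaps on any pairs of bases that we name.

\paragraph*{Related work.}
The algorithm of Fomin et al.~\cite{Fomin} runs in time $2^{\Oh(dk^2\log(kd))}|E|^{\Oh(1)}$. Eiben, Koana and Wahlstr\"om~\cite{EKW} gave faster algorithms for represented matroids, and Kumabe~\cite{Kumabe} gave a general framework. In these results the parameter includes the distance or the size of a solution. When $k$ is part of the input, Goswami et al.~\cite{Goswami} approximate $d_k(M)$ within a factor $1/6$ in randomized polynomial time, and within $1/2-\varepsilon$ in quasi-polynomial time. They record the exact complexity as open.

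Akrami et al.~\cite{ALRV} balance one or two sets over a partition into bases, and B\'erczi et al.~\cite{BLRT} balance one weight function. Our problem has $\binom k2$ quantities to balance, and these are quadratic in the bases. Classical relatives of Theorem~\ref{thm:exact}, which have no general matroid constraint, are Levenshtein's codes meeting the Plotkin bound~\cite{Levenshtein} and Wilson's designs of large index~\cite{Wilson}.

\paragraph*{Organization of the rest of the paper.}
Section~\ref{sec:prelim} introduces layers and the classical tools. Section~\ref{sec:three} proves Theorems~\ref{thm:hard} and~\ref{thm:three}. Sections~\ref{sec:exact}, \ref{sec:main} and~\ref{sec:overlap} prove Theorems~\ref{thm:exact}, \ref{thm:main} and~\ref{thm:overlap}, respectively. Section~\ref{sec:concl} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $\chi_X$ for the incidence vector of $X$, and $v(X)=\sum_{e\in X}v(e)$. Polynomial time means polynomial in $|E|+k$.

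\paragraph*{Matroids.}
See~\cite{Schrijver} for standard facts. The dual of $M$ is $M^*$, with rank function $r^*$. The closure operator is $\cl$, and $r(X\mid Y)=r(X\cup Y)-r(Y)$. The base polytope is
\[
P(M)=\{v\in\mathbb{R}^E: v(X)\le r(X)\text{ for all }X\subseteq E,\ v(E)=r(E)\}.
\]
A set $X$ is \emph{tight} for $v\in P(M)$ if $v(X)=r(X)$. Unions and intersections of tight sets are tight.

A \emph{tuple} is a sequence $(B_1,\dots,B_k)$ of bases. The \emph{pattern} of an element $e$ is $\{i:e\in B_i\}$, and its \emph{multiplicity} $x(e)$ is the size of its pattern. We put $y_{ij}=|B_i\cap B_j|$. The \emph{total overlap} is $\sum_{i<j}y_{ij}=\sum_e\binom{x(e)}2$. The \emph{exchange digraph} of a tuple has an arc $e\to f$ if, for some $j$, we have $e\notin B_j$, $f\in B_j$, and $B_j-f+e$ is a basis. If $R^+$ consists of $R$ and its out-neighbours, then each $B_j\cap R^+$ spans $R$. Hence
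\begin{equation}\label{eq:span}
k\,r(R)\le x(R^+).
\end{equation}

\begin{proposition}[Matroid union~\cite{Edmonds65}; see {\cite[Chapter~42]{Schrijver}}]\label{prop:union}
\leavevmode
\begin{enumerate}
\item[(a)] Performing the exchanges along a shortest path from $e$ to $f$ in the exchange digraph gives a tuple again. The multiplicity of $e$ rises by one, that of $f$ falls by one, and the others are unchanged.
\item[(b)] Let $r_1,\dots,r_k$ be the rank functions of matroids on $E$. Then $E$ can be partitioned into sets $J_1,\dots,J_k$, with $J_i$ independent in the $i$-th matroid, if and only if $\sum_ir_i(X)\ge|X|$ for all $X\subseteq E$. Whether these matroids have pairwise disjoint bases can be tested in polynomial time.
\end{enumerate}
\end{proposition}

\begin{proposition}[Greene~\cite{Greene}]\label{prop:greene}
For bases $A,B$ and $X\subseteq A\setminus B$ there is $Y\subseteq B\setminus A$ such that $(A\setminus X)\cup Y$ and $(B\setminus Y)\cup X$ are bases.
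\end{proposition}

Such a set $Y$ can be found in polynomial time by matroid union.

\begin{proposition}[{\cite[Theorem~1.1]{ALRV}}]\label{prop:equit}
Suppose that $E$ is a disjoint union of $k$ bases, and let $S\subseteq E$. In polynomial time one can partition $E$ into $k$ bases that each contain $\lfloor|S|/k\rfloor$ or $\lceil|S|/k\rceil$ elements of $S$.
\end{proposition}

\paragraph*{Layers.}
We use the principal partition of a matroid in the following form.

\begin{proposition}[Fujishige~\cite{Fujishige}]\label{prop:fuji}
The point $z$ of least norm in $P(M)$ is the unique point of $P(M)$ for which all sets $\{e:z(e)\le c\}$, $c\in\mathbb{R}$, are tight. It can be computed in polynomial time.
\end{proposition}

Let $L$ be the set of elements whose loads lie in a given interval, and let $F$ be the set of elements with smaller loads. We call the minor $(M|(F\cup L))/F$ a \emph{layer}. By Proposition~\ref{prop:fuji}, its elements have the same loads in the layer as in $M$. If $E$ is partitioned into layers, then a union of one basis from each layer is a basis of $M$. So tuples of the layers combine to a tuple of $M$, and their overlaps add. The loads in $M^*$ are $k-\lambda(e)$.

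If all loads of a matroid lie in $[p,p+1]$ for a given integer $p$, we call a tuple \emph{level} when all its multiplicities are $p$ or $p+1$.

\begin{lemma}\label{lem:level}
Let all loads of an $n$-element matroid lie in $[p+\delta,p+1-\delta]$, where $\delta\ge0$. Any tuple can be turned into a level tuple in polynomial time. If $\delta>0$, only $\Oh(qk\delta^{-1}\log(n+1))$ patterns change, where $q$ is the sum of the distances of the multiplicities from $\{p,p+1\}$.
\end{lemma}

\begin{proof}
Suppose that $x(e)<p$, and let $R_i$ be the set of elements reachable from $e$ by at most $i$ arcs. As long as $R_{i+1}$ has no element of multiplicity above $p$, \eqref{eq:span} gives
\[
(p+\delta)|R_i|\le\lambda(R_i)\le k\,r(R_i)\le x(R_{i+1})<p|R_{i+1}|.
\]
So the sets grow strictly, and by a factor of at least $1+\delta/k$. Hence an element of multiplicity above $p$ is reachable, by $\Oh(k\delta^{-1}\log(n+1))$ arcs if $\delta>0$. Proposition~\ref{prop:union}(a) then lowers $q$. If $x(e)>p+1$, apply the same argument to the complementary bases in the dual.
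\end{proof}

Let $\psi$ be the convex piecewise linear function that interpolates $\binom x2$ at the integers. Put $o_k(\zeta)=\psi(k\zeta)/\binom k2$.

\begin{lemma}\label{lem:phi}
We have $\Phi_k(M)=\sum_e\psi(\lambda(e))$, and hence $t_k(M)\ge\sum_eo_k(z(e))$. If $E$ is partitioned into layers, each with loads in some interval $[p,p+1]$, then every combination of level tuples of these layers has total overlap $\Phi_k(M)$.
\end{lemma}

\begin{proof}
On such a layer $\psi$ is affine, and $x$ and $\lambda$ have the same sum. So the combined tuple has total overlap $\sum_e\psi(\lambda(e))$. Now take any tuple, and let $\psi'$ be the right derivative of $\psi$. By convexity,
\[
\sum_e\psi(x(e))-\sum_e\psi(\lambda(e))\ge\sum_e\psi'(\lambda(e))\,(x(e)-\lambda(e)).
\]
The function $e\mapsto\psi'(\lambda(e))$ is a nonnegative combination of incidence vectors of sets $U=\{e:\lambda(e)\ge c\}$. Each $E\setminus U$ is tight for $z$, so $x(U)\ge\lambda(U)$. Thus the right side is nonnegative.
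\end{proof}

\section{Hardness of \WDB, and three unweighted bases}\label{sec:three}

\thmhard*

\begin{proof}
We reduce from the NP-complete problem \textsc{Partition}: can positive integers $a_1,\dots,a_{n-1}$ with sum $2b$ be split into two groups of sum $b$? Put $a_n=b$. The question is then whether $a_1,\dots,a_n$ can be split into three groups of sum $b$. Build a path of $n$ pairs of parallel edges, where both edges of the $i$-th pair have weight $a_i$. Let $d=4b$.

Consider three spanning trees. On each pair of edges they all agree, or exactly one of them differs from the other two. Let $\sigma_j$ be the sum of the $a_i$ for which tree $j$ is the one that differs. The distance between trees $j$ and $j'$ is $2(\sigma_j+\sigma_{j'})$, and $\sigma_1+\sigma_2+\sigma_3\le3b$. So all three distances are at least $d$ exactly when $\sigma_1=\sigma_2=\sigma_3=b$. Such trees exist if and only if the numbers can be split.

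Now extend the path by a bundle of $q$ parallel edges of weight $d$. If the numbers can be split, then combining the three trees with each new edge gives $3q$ trees at pairwise distance at least $d$. Conversely, among more than $2q$ such trees, three use the same new edge, and these give a split.
\end{proof}

\thmthree*

\begin{proof}
By Lemmas~\ref{lem:level} and~\ref{lem:phi} we can compute a tuple with total overlap $\Phi_3(M)$. Let $n_i$ be the number of elements of multiplicity $i$. Replace each element $e$ by $x(e)$ parallel copies. The new ground set is a disjoint union of three bases, and each partition into three bases gives a tuple of $M$ with the same multiplicities. Apply Proposition~\ref{prop:equit} to the set $S$ of copies of elements of multiplicity two. For $\{i,j,h\}=\{1,2,3\}$ we get $y_{ij}=n_3+n_2-|B_h\cap S|$. So the three overlaps differ by at most one, and their sum is $\Phi_3(M)$.
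\end{proof}

\section{Attaining the averaging bound}\label{sec:exact}

We first balance the overlaps approximately. Call a basis $A'$ a \emph{companion} of a pair $(A,B)$ of bases if $\chi_A+\chi_B-\chi_{A'}$ is also the incidence vector of a basis. The next lemma uses the technique of cutting alternating paths, known from budgeted matching and matroid intersection~\cite{BBGS,CVZ,GRSZ}.

\begin{lemma}\label{lem:round}
Let $n=|E|\ge2$ and $m\ge1$. Let $v$ be a rational convex combination of incidence vectors of companions of $(A,B)$, and let $W_1,\dots,W_m\subseteq E$. In time polynomial in the size of these data one can find bases $A^\circ,B^\circ$ such that
\[
\|\chi_{A^\circ}+\chi_{B^\circ}-\chi_A-\chi_B\|_1=\Oh(m\log n),\qquad
\big||A^\circ\cap W_h|-v(W_h)\big|=\Oh(m\log n)\quad(h\in[m]).
\]
\end{lemma}

\begin{proof}
Contract $A\cap B$ and delete the elements outside $A\cup B$. Then $v\in P(M)\cap P(M^*)$. After raising $m$ by one we may assume that $E$ is one of the sets $W_h$. Using the ellipsoid method, replace $v$ by a vertex of the polytope of all points of $P(M)\cap P(M^*)$ that have the same sums on $W_1,\dots,W_m$.

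Take a maximal chain of sets that are tight for $v$ in $M$, and call the differences of consecutive sets \emph{classes}. Every tight set is a union of classes, and $v$ has an integer sum on each class. Each class carries a minor, obtained by restricting to the larger set and contracting the smaller. The restriction of $v$ lies in the base polytope of that minor, and a union of independent sets of these minors is independent in $M$. An element with value $0$ or $1$ forms a class by itself, as $E-e$ or $\{e\}$ is tight. Define classes for $M^*$ in the same way.

The fractional elements are the edges of a bipartite multigraph $H$, in which each joins its class for $M$ to its class for $M^*$. All degrees are at least two. If a vector on the edges has sum zero at each vertex, then a small multiple of it can be added to or subtracted from $v$ within $P(M)\cap P(M^*)$. As $v$ is a vertex, these vectors form a space of dimension at most $m$. This dimension is the cyclomatic number of $H$. Hence $\sum_u(\deg u-2)\le2m$, and at most $6m$ edges meet a vertex of degree three or more.

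To \emph{discard} an edge means to set its value to zero and remove it from $H$. Discard the edges just mentioned, and at most $m$ more to destroy all cycles. What is left is a union of disjoint paths. Each of their vertices had degree two in $H$, so its minor consists of two parallel elements whose values summed to one. The values along each path therefore alternate between some $\alpha$ and $1-\alpha$.

Now repeat the following round, where $s$ is the number of fractional edges left. Discard every $\lceil s/(2m)\rceil$-th edge of each path. This discards at most $2m$ edges and leaves paths of at most $s/(2m)$ edges. Treat the number $\alpha$ of each path as a variable in $[0,1]$, and move to a basic solution of the $m$ equations that preserve the current sums on the $W_h$. All but at most $m$ paths become integral, and we fix their values. At most $s/2$ fractional edges are left.

After $\Oh(\log n)$ rounds we have the incidence vector of a set $I$ that is independent in both $M$ and $M^*$. Only $\Oh(m\log n)$ edges were discarded. So $|I\cap W_h|$ is within $\Oh(m\log n)$ of $v(W_h)$, and $|I|\ge r(E)-\Oh(m\log n)$. Take any bases $A^\circ\supseteq I$ and $B^\circ\subseteq E\setminus I$.
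\end{proof}

\begin{lemma}\label{lem:balance}
Let $k\ge3$ and $n=|E|\ge2$. From a tuple with average overlap $\bar y$, one can compute in polynomial time a tuple whose overlaps are all $\bar y\pm\Oh(k^3\log n)$. The multiplicity vector changes by $\Oh(k^3\log n)$ in $\ell_1$-norm.
\end{lemma}

\begin{proof}
Given $i\ne j$ and $\alpha\in[0,1]$, apply Lemma~\ref{lem:round} to $(B_i,B_j)$ and $v=(1-\alpha)\chi_{B_i}+\alpha\chi_{B_j}$, with the other bases as the sets $W_h$. Up to $\Oh(k\log n)$, each new overlap equals its expected value after interchanging $B_i$ and $B_j$ with probability $\alpha$.

A uniformly random permutation is a product of $\binom k2$ independent random interchanges (see~\cite{AH}). Indeed, interchanging positions $i$ and $k$ with probability $1/(i+1)$, for $i=1,\dots,k-1$, puts a uniformly random item in position $k$. We then recurse on the first $k-1$ positions. Apply the step above for each of these interchanges. Averaging does not enlarge earlier errors, so the errors at most add up. After a uniformly random permutation, every overlap has expectation $\bar y$.
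\end{proof}

\paragraph*{Building a supply of exchanges.}
Until the proof of Theorem~\ref{thm:exact} we work in one layer. It has $N$ elements and loads in $[p+\delta,p+1-\delta]$, where $\delta>0$, $1\le p\le k-2$ and $2p\ne k-1$. Hidden constants may depend on $k$ and $\delta$, and $N$ is large in terms of them. A tuple is \emph{good} if it is level and its overlaps differ by $\Oh(\log^2N)$. Lemmas~\ref{lem:level}, \ref{lem:balance} and again~\ref{lem:level} produce a good tuple. The hidden constant in this definition grows with each use of Lemma~\ref{lem:shift} below, but the number of uses will be bounded in terms of $k$.

Let $E_Q$ be the set of elements with pattern $Q$. A \emph{type} is a triple $(j,Q,Q')$ in which $Q$ and $Q'$ are $p$-element subsets of $[k]-j$. Its \emph{strength} is
\[
r\big(E_{Q'}\mid B_j\setminus E_{Q+j}\big).
\]
If the strength is positive, then $B_j-a+b$ is a basis for some $a\in E_{Q+j}$ and $b\in E_{Q'}$. This \emph{exchange of type $(j,Q,Q')$} keeps the tuple level. It adds $\chi_{Q'}-\chi_Q$ to the vector $(y_{jh})_{h\ne j}$ and changes no other overlap.

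A \emph{link} for $B_j$ is a pair $(S,S')$ with $S\subseteq B_j$ and $S'\cap B_j=\emptyset$ such that $(B_j\setminus S)\cup S'$ is a basis. Its size is $|S|=|S'|$. We use three facts.
\begin{description}
\item[(S1)] If two tuples differ in the patterns of $q$ elements, then their strengths for any type differ by at most $2q$.
\item[(S2)] If $X\subseteq B_j$ and $X'\cap B_j=\emptyset$, then the largest link with $S\subseteq X$ and $S'\subseteq X'$ has size $r(X'\mid B_j\setminus X)$.
\item[(S3)] If $(S,S')$ is a link, $X\subseteq S$ and $X'\subseteq S'$, then $r(X'\mid B_j\setminus X)\ge|X|+|X'|-|S|$.
\end{description}
For (S1), the strength is a difference of two ranks, each of which changes by at most $q$. For (S2), extend $B_j\setminus X$ as far as possible within $X'$, and complete it to a basis within $X$. For (S3), the set $(B_j\setminus S)\cup X'$ is independent. By (S2) and (S3), every subset of one side of a link is a side of a link contained in it.

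\begin{lemma}\label{lem:start}
In a good tuple, for every $j$ some type $(j,Q,Q')$ has strength at least $\delta^2N/(2k4^k)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of elements of multiplicity $p$. As $x$ and $\lambda$ have equal sums, $|X|=\sum_e(p+1-\lambda(e))\ge\delta N$. We have $\sum_{h\ne j}y_{jh}=p|B_j|-|B_j\cap X|$. So each $|B_j\cap X|$ is within $\Oh(\log^2N)$ of the average $p|X|/k$. On the other hand, $r(X)\ge z(X)\ge(p+\delta)|X|/k$.

By (S2), there is a link of size at least $\delta^2N/(2k)$ with $S\subseteq B_j\setminus X$ and $S'\subseteq X\setminus B_j$. Pass to a link within it in which all of $S$ has one pattern, and then to one in which all of $S'$ has one pattern. Each step loses a factor of at most $2^k$.
\end{proof}

The next lemma creates a new type without spoiling the balance.

\begin{lemma}\label{lem:shift}
Suppose that $(j,Q,Q')$ has strength $s$ in a good tuple. Let $i\in Q$ and $i'\notin Q+j$, and assume that $i\in Q'$ or $i'\notin Q'$. Let $0<\gamma\le1/k$ be rational. By changing at most $2k\gamma N+\Oh(\log^2N)$ patterns, one can obtain in polynomial time a good tuple in which $(j,Q-i+i',Q')$ has strength at least $\gamma s/k-\Oh(\log^2N)$. The analogous statement holds for modifying $Q'$ instead of $Q$.
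\end{lemma}

\begin{proof}
Put $A=B_i$ and $B=B_{i'}$. Take a link $(S,S')$ for $B_j$ of size $s$ with $S\subseteq E_{Q+j}$ and $S'\subseteq E_{Q'}$. Then $S\subseteq A\setminus B$. By the assumption, $S'$ is contained in $A\setminus B$ or is disjoint from $A\sd B$.

Choose disjoint sets $S_1,\dots,S_{k-1}\subseteq S$, each of size $s_0=\lfloor s/(k-1)\rfloor$. By Proposition~\ref{prop:greene}, for each $m\in[k-1]$ there is $Y_m\subseteq B\setminus A$ such that
\[
A_m=(A\setminus S_m)\cup Y_m\qquad\text{and}\qquad \bar A_m=(B\setminus Y_m)\cup S_m
\]
are bases. Both are companions of $(A,B)$. For $h\notin\{i,i'\}$ put $w_m(h)=|A_m\cap B_h|-|A\cap B_h|$. These are $k-1$ vectors in $\mathbb{Q}^{k-2}$, so there is a nontrivial relation $\sum_mc_mw_m=0$. After scaling and renumbering, $c_1=1$ and all $|c_m|\le1$.

Let $C_m=A_m$ if $c_m\ge0$, and $C_m=\bar A_m$ otherwise. Define
\[
v=\chi_A+\gamma\sum_m|c_m|\,(\chi_{C_m}-\chi_A),\qquad \beta=\gamma\sum_{m:\,c_m<0}|c_m|.
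\]
Then $v$ is a convex combination of incidence vectors of companions. As $|\bar A_m\cap B_h|=|B\cap B_h|-w_m(h)$, the linear relation gives
\begin{equation}\label{eq:neutral}
v(B_h)-|A\cap B_h|=\beta\big(|B\cap B_h|-|A\cap B_h|\big)=\Oh(\log^2N)\qquad(h\notin\{i,i'\}).
\end{equation}
Moreover, $v$ equals $1-\beta-\gamma$ on $S_1$, equals $1-\beta$ on $(A\setminus B)\setminus S$, and is at least $1-k\gamma$ on $A$.

Choose $S'_1\subseteq S'$ such that $(S_1,S'_1)$ is a link. Apply Lemma~\ref{lem:round} to $v$ and the sets $A$, $S_1$, $S'_1$ and $B_h$ for $h\notin\{i,i'\}$. Replace $(B_i,B_{i'})$ by $(A^\circ,B^\circ)$. By \eqref{eq:neutral}, every overlap changes by $\Oh(\log^2N)$. With $\Oh(\log N)$ exceptions, an element changes its pattern only by moving from one of these two bases to the other. At most $k\gamma N+\Oh(\log N)$ elements leave $A$, and equally many enter it.

At least $(\beta+\gamma)s_0-\Oh(\log N)$ elements of $S_1$ now have pattern $Q-i+i'+j$. At least $(1-\beta)s_0-\Oh(\log N)$ elements of $S'_1$ still have pattern $Q'$. The basis $B_j$ has not changed. So by (S3), the type $(j,Q-i+i',Q')$ has strength at least $\gamma s_0-\Oh(\log N)$. Finally, Lemma~\ref{lem:level} makes the tuple level by changing $\Oh(\log^2N)$ patterns, and (S1) bounds the loss of strength.

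To modify $Q'$, choose the $k-1$ disjoint sets inside $S'$ and interchange the roles of the two sides of the link.
\end{proof}

For distinct $j,h,h'\in[k]$, a \emph{transfer} raises $y_{jh}$ by one, lowers $y_{jh'}$ by one, and changes no other overlap.

\begin{lemma}\label{lem:supply}
There is a computable $\sigma=\sigma(k,\delta)>0$ for which one can construct a good tuple with the following property. Every sequence of at most $\sigma N$ transfers can be carried out starting from it, keeping the tuple level.
\end{lemma}

\begin{proof}
Fix $j$, and start from the type given by Lemma~\ref{lem:start}. We first determine which pairs $(Q,Q')$ can be reached by the steps of Lemma~\ref{lem:shift}. Call an index of $[k]-j$ \emph{mixed} if it lies in exactly one of $Q,Q'$, and \emph{plain} otherwise. A plain index always exists, because $2p\ne k-1$. If there is no mixed index, then $Q=Q'$. As $1\le p\le k-2$, a step is then possible, and it creates mixed indices.

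Let $h$ be mixed and $h'$ plain. One step applies the transposition $(h\,h')$ to $(Q,Q')$. To see this, assume by symmetry that $h\in Q\setminus Q'$. If $h'$ is in neither set, replace $h$ by $h'$ in $Q$. If $h'$ is in both, replace $h'$ by $h$ in $Q'$. A transposition of two indices of the same kind is obtained from three such steps, using an index of the other kind. So we can reach a whole orbit $\mathcal{T}_j$, under the permutations of $[k]-j$, of a pair that has indices of both kinds.

We now make all the types on the way strong, for all $j$, by at most $k4^k$ applications of Lemma~\ref{lem:shift}. Suppose that all types obtained so far, including the $k$ initial ones, have strength at least $\alpha N$. Use $\gamma=\alpha/(16k)$ in the next application. By (S1) the old types keep strength at least $\alpha N/2$. The new type has strength at least $\gamma\alpha N/(2k)$. At the end we have a good tuple in which every type $(j,Q,Q')$ with $(Q,Q')\in\mathcal{T}_j$ has strength at least $\alpha^*N$, where $\alpha^*>0$ depends only on $k$ and $\delta$.

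Given $j,h,h'$, choose $(Q,Q')\in\mathcal{T}_j$ with $h\in Q'\setminus Q$ and $h'$ plain. Let $(R,R')$ be its image under $(h\,h')$. Since $|R|=|R'|$, the pair $(R',R)$ is also in $\mathcal{T}_j$. We have
\[
(\chi_{Q'}-\chi_Q)+(\chi_R-\chi_{R'})=\chi_{\{h\}}-\chi_{\{h'\}}.
\]
So exchanges of types $(j,Q,Q')$ and $(j,R',R)$ together perform the transfer. They change at most four patterns, and lower each strength by at most eight. Hence $\sigma=\alpha^*/9$ suffices.
\end{proof}

\thmexact*

\begin{proof}
Partition $E$ into layers as follows. Two \emph{outer} layers consist of the loads at most $1$ and at least $k-1$. For $1\le p\le k-2$ with $2p\ne k-1$, a \emph{regular} layer consists of the loads in $[p+\delta,p+1-\delta]$. The at most $\varepsilon n$ remaining elements are split into layers that each lie in an interval $[p,p+1]$.

Take a level tuple in every layer. In the outer layers the bases, or their complements, are pairwise disjoint, so all overlaps there are equal. In each regular layer, Lemmas~\ref{lem:balance} and~\ref{lem:level} let us make the overlaps differ by $\Oh(\log^2n)$. For $\varepsilon\le1/2$, the largest regular layer has $N\ge n/(2k)$ elements. There we use the tuple of Lemma~\ref{lem:supply}.

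By Lemma~\ref{lem:phi}, the combined tuple has total overlap $\Phi_k(M)$. Its overlaps differ by at most $\varepsilon n+\Oh(\log^2n)$. Fix integer target overlaps that have the same sum and differ by at most one. One unit can be moved from any pair of indices to any other by at most two transfers. So the targets can be reached by $k^2\varepsilon n+\Oh(\log^2n)$ transfers. This is at most $\sigma N$ if $\varepsilon=\sigma/(4k^3)$ and $n_0$ is large enough. Each step of the construction takes time $f(k,\delta)|E|^{\Oh(1)}$.
\end{proof}

\section{An FPT algorithm parameterized by the number of bases}\label{sec:main}

For $k=2$ there is only one overlap, and Lemma~\ref{lem:phi} gives an optimal pair. So let $k\ge3$. Let $F$ and $U$ be the sets of elements of load at most $1$ and at least $k-1$. Let $M_0$ be the layer formed by the core, and put $D=2r(F)+2r^*(U)$.

\begin{lemma}\label{lem:core}
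From $k$ bases of $M_0$ at pairwise distance at least $d$, one can compute in polynomial time $k$ bases of $M$ at pairwise distance at least $d+D$. Moreover, $d_K(M)\le d_K(M_0)+D$ for every $K\ge2$.
\end{lemma}

\begin{proof}
For the first statement, add level tuples of the two outer layers. They contribute $2r(F)$ and $2r^*(U)$ to every distance.

For the second, take $K$ bases of $M$, and choose inside each $B_i\setminus F$ a basis of $M/F$. No overlap grows and the rank falls by $r(F)$, so distances fall by at most $2r(F)$. Pass to the complementary bases in $(M/F)^*=M^*\setminus F$, which have the same distances, and contract $U$ in the same way. Distances fall by at most $2r^*(U)$, and the resulting matroid is $M_0^*$.
\end{proof}

Next we compare the averaging bounds for consecutive numbers of bases. Let $\|\xi\|$ be the distance from a real number $\xi$ to the nearest integer.

\begin{lemma}\label{lem:gap}
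For $K\ge2$ and $\frac1{K+1}\le\zeta\le\frac K{K+1}$, we have $o_{K+1}(\zeta)-o_K(\zeta)\ge\|(K+1)\zeta\|/(K+1)^3$.
\end{lemma}

\begin{proof}
Write $(K+1)\zeta=p+\theta$ with an integer $1\le p\le K-1$ and $0\le\theta\le1$. Choose a subset of $[K+1]$ uniformly among those of size $p+1$ with probability $\theta$, and among those of size $p$ otherwise. Let $X$ be the size of its intersection with $[K]$. Then $\mathbb{E}X=K\zeta$ and $\mathbb{E}\binom X2=\binom K2o_{K+1}(\zeta)$.

The variable $X$ takes values in $\{p-1,p,p+1\}$. The two extreme values have probabilities $(1-\theta)p/(K+1)$ and $\theta(K-p)/(K+1)$. Their minimum $\mu$ is at least $\|(K+1)\zeta\|/(K+1)$. Move probability $\mu$ from each extreme value to $p$. This preserves the mean and lowers $\mathbb{E}\binom X2$ by $\mu$. The new variable is supported on two consecutive integers, so its value of $\mathbb{E}\binom X2$ is $\psi(K\zeta)=\binom K2o_K(\zeta)$. Hence $o_{K+1}(\zeta)-o_K(\zeta)=\mu/\binom K2$.
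\end{proof}

\thmmain*

\begin{proof}
By Lemma~\ref{lem:core}, it suffices to find a tuple of $M_0$ with all overlaps at most $t_{k+2}(M_0)$, or at most $t_{k+1}(M_0)$ for the second statement. Let $n$ be the size of the core. When $n$ is small we find an optimal tuple among the $2^{kn}$ candidates. This suffices, because $t_k\le t_{k+1}\le t_{k+2}$. Otherwise, Lemmas~\ref{lem:phi} and~\ref{lem:balance} give a tuple $\mathcal{B}$ with all overlaps at most
\[
\sum_eo_k(z(e))+\Oh(k^3\log n),
\]
where the sum runs over the core.

Every value $\zeta=z(e)$ in the core has $\|\zeta\|>1/k$. Since $\|(k+1)\zeta\|+\|(k+2)\zeta\|\ge\|\zeta\|$, two applications of Lemma~\ref{lem:gap} give $o_{k+2}(\zeta)-o_k(\zeta)\ge(k+2)^{-4}$. By Lemma~\ref{lem:phi} for $k+2$ bases,
\[
t_{k+2}(M_0)\ge\sum_eo_k(z(e))+n/(k+2)^4.
\]
So $\mathcal{B}$ is as required once $n\ge Ck^7\log k$, for an absolute constant $C$. Exhaustive search below this threshold proves the first statement.

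Now let $k\ge4$ be even. Put $\delta=1/(2k)$, and take $\varepsilon$ and $n_0$ from Theorem~\ref{thm:exact}. We may assume that $n\ge n_0$. If at most $\varepsilon n$ elements are not $\delta$-regular, that theorem gives an optimal tuple. Otherwise, as $k$ is even, more than $\varepsilon n$ elements have $\|kz(e)\|<\delta$. Each of them satisfies
\[
\|(k+1)z(e)\|\ge\|z(e)\|-\|kz(e)\|>1/(2k).
\]
Lemmas~\ref{lem:phi} and~\ref{lem:gap} then give
\[
t_{k+1}(M_0)\ge\sum_eo_k(z(e))+\frac{\varepsilon n}{2k(k+1)^3}.
\]
So $\mathcal{B}$ is as required once $n$ exceeds a computable function of $k$. Below that threshold we search exhaustively.
\end{proof}

\section{An FPT algorithm for nearly disjoint bases}\label{sec:overlap}

If a matroid has $s$ elements too few for $k$ disjoint bases, then the total overlap is at least $s$. We show that, when this shortage is not concentrated on a small set, these $s$ units can be distributed over the pairs of bases in any way.

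\begin{lemma}\label{lem:prescribe}
Consider a matroid on $F$ with $k\,r(F)=|F|+s$, where $s\ge1$. Suppose that $k\,r(X)\ge|X|$ for all $X\subseteq F$, and that $k\,r(X)\ge|X|+s$ whenever $|F\setminus X|\le s(3ks)^s$. Then any nonnegative integers $(y_{ij})_{i<j}$ with sum $s$ are the overlaps of a tuple.
\end{lemma}

\begin{proof}
List $s$ pairs of indices, with $\{i,j\}$ occurring $y_{ij}$ times. We choose one shared element for each pair in turn. After $m$ steps, let $T$ be the set of the $m$ chosen elements, and let $T_i\subseteq T$ consist of those whose pair contains $i$. Define the submodular function
\[
g(X)=\sum_{i=1}^kr(X\mid T_i)-|X|\qquad(X\subseteq F\setminus T).
\]
Put $L_m=s(3ks)^{s-m}$. We keep $T$ independent and maintain two conditions, which hold for $m=0$ by assumption.
\begin{description}
\item[(A)] $g(X)\ge0$ for all $X\subseteq F\setminus T$.
\item[(B)] $g(X)\ge s-m$ for all $X\subseteq F\setminus T$ with $|F\setminus X|\le L_m$.
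\end{description}
When $m=s$, condition (A) and Proposition~\ref{prop:union}(b) give a partition of $F\setminus T$ into sets $J_i$ with $T_i\cup J_i$ independent. The sizes of the sets $T_i\cup J_i$ add up to $|F|+s=k\,r(F)$. So they are bases, and they have the required overlaps.

Let $m<s$, let $\{i,j\}$ be the next pair, and put $c=s-m$ and $L=L_{m+1}$. Choosing an element $e\notin\cl(T)$ lowers $g(X)$, for $X\not\ni e$, by the number of $h\in\{i,j\}$ with $e\in\cl(X\cup T_h)$. We use the following fact, which is submodularity applied to $X+e$ and $Y$.
\begin{quote}
$(*)$ If $e\in Y$, $e\in\cl(X\cup T_h)$ and $e\notin\cl((X\cap Y)\cup T_h)$, then the submodular inequality of $r(\,\cdot\mid T_h)$ is strict for $X$ and $Y$.
\end{quote}

Call $X\subseteq F\setminus T$ \emph{critical} if $g(X)=c$. The set $F\setminus T$ is critical by (B), since $g(F\setminus T)\le k\,r(F)-2m-(|F|-m)=c$. Among the critical sets $Z$ with $|F\setminus Z|\le m+L\cdot r(T\mid Z)$, choose one that maximizes $r(T\mid Z)$. Then $|F\setminus Z|\le m(L+1)$. By (A) and submodularity, there is a unique maximal set $G$ with $g(G)=0$. Put
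\[
K=\cl\big(G\cup(F\setminus Z)\big).
\]
Note that $T\subseteq K$.

\begin{claim}
$K\ne F$.
\end{claim}

\begin{proof}
Otherwise $r(F)-r(G)\le|F\setminus Z|$. Then
\[
0<g(F\setminus T)-g(G)\le k|F\setminus Z|-|F\setminus(T\cup G)|.
\]
So $|F\setminus G|\le m+km(L+1)\le L_m$, and $g(G)=0$ contradicts (B).
\end{proof}

Consider the sets $H$ with $G\subseteq H\subseteq F\setminus T$, $g(H)\le1$ and $H\not\subseteq K$. If there is one, take an inclusion-minimal such $H$ and choose $e\in H\setminus K$. Otherwise choose any $e\in F\setminus K$. In both cases $e\in Z\setminus G$, and $T+e$ is independent.

\begin{claim}
Condition (A) is preserved.
\end{claim}

\begin{proof}
Suppose that the value of $X\not\ni e$ becomes negative. Then $g(X)\le1$ and $e\in\cl(X\cup T)$. So $X\not\subseteq K$, and in particular $g(X)\ne0$. Therefore $e$ lies in both $\cl(X\cup T_i)$ and $\cl(X\cup T_j)$. Replace $X$ by $X\cup G$. We still have $g(X)\le1$ and $e\notin X$. Hence $e$ was chosen from a minimal set $H$.

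If $H\cap X\not\subseteq K$, then $g(H\cap X)\ge2$ by the minimality of $H$, so $g(H\cup X)\le0$. If $H\cap X\subseteq K$, then $(*)$ applies for both $h=i$ and $h=j$, so
\[
g(H\cup X)\le g(H)+g(X)-g(H\cap X)-2\le0.
\]
In either case $H\cup X\subseteq G$, which contradicts $e\notin G$.
\end{proof}

\begin{claim}
Condition (B) is preserved.
\end{claim}

\begin{proof}
Let $e\notin X$ and $|F\setminus X|\le L$. The value of $X$ must stay at least $c-1$. This can fail only if $X$ is critical and $e\in\cl(X\cup T_i)$, so assume both. We have $e\notin\cl(X)$, since otherwise $g(X+e)=c-1$, contrary to (B).

As $|F\setminus(X\cap Z)|\le m(L+1)+L\le L_m$, condition (B) applies to $X\cap Z$ and to $X\cup Z$. So both are critical, and the submodular inequality for $X$ and $Z$ is an equality in every summand of $g$. By $(*)$ we get $e\in\cl((X\cap Z)\cup T_i)$. Since $e\in Z$ and $e\notin\cl(X\cap Z)$,
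\[
r(T\mid Z)\le r\big(T\mid(X\cap Z)+e\big)=r(T\mid X\cap Z)-1.
\]
Also $|F\setminus(X\cap Z)|\le|F\setminus Z|+L$. Thus $X\cap Z$ contradicts the choice of $Z$.
\end{proof}

This completes the step, and the proof of the lemma.
\end{proof}

\thmoverlap*

\begin{proof}
We may assume that $k\ge3$. Put $\tau=\binom k2t$. Contract the elements of load at most one. As in Lemma~\ref{lem:core}, this does not change $t_k(M)$. All loads now exceed one. Every tuple has total overlap at least $\sum_e(x(e)-1)=\sum_e(\lambda(e)-1)$, so we answer no if this number exceeds $\tau$.

Otherwise let $L=\tau(3k\tau)^\tau$, and let $F$ be the set of elements of load at most $1+1/(2L)$. Then $|E\setminus F|\le2L\tau$. Put $s=k\,r(F)-|F|=\lambda(F)-|F|\le\tau$.

\begin{claim}\label{cl:reduce}
We have $t_k(M)\le t$ if and only if $M/F$ has a tuple with all overlaps at most $t$ and total overlap at most $\tau-s$.
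\end{claim}

\begin{proof}
We may assume that $F\ne\emptyset$, so that $s\ge1$. For $X\subseteq F$ we have $k\,r(X)-|X|\ge\lambda(X)-|X|\ge0$. If $|F\setminus X|\le L$, then $\lambda(X)-|X|\ge s-1/2$, so the integer $k\,r(X)-|X|$ is at least $s$. Hence Lemma~\ref{lem:prescribe} applies to $M|F$. Given a tuple of $M/F$ as in the claim, distribute $s$ further units over the pairs without exceeding $t$, and realize them in $M|F$. The combined tuple shows that $t_k(M)\le t$.

Conversely, take a tuple $(B_i)$ of $M$ with overlaps at most $t$ and multiplicities $x$. Put $q=k\,r(F)-x(F)$. The elements of $F$ contribute at least $x(F)-|F|=s-q$ to the total overlap.

Consider the tuples of $M/F$ in which every pattern of size at least two is contained in the pattern of the same element in $(B_i)$. Such tuples exist, because each $B_i\setminus F$ spans $M/F$, and their overlaps are at most $t$. Choose one, with multiplicities $x'$, that covers as many elements as possible.

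Suppose that $x'(e)=0$. As all loads exceed one, \eqref{eq:span} shows that the set reachable from $e$ contains an element of multiplicity at least two. Exchange along a shortest path to such an element. Its pattern loses one index, and all other elements of the path end with multiplicity one. This contradicts the choice of the tuple.

So $1\le x'(e)\le\max(x(e),1)$ for all $e\in E\setminus F$. Also $x'(E\setminus F)=x(E\setminus F)-q$. Therefore
\[
\sum_{e\notin F}\left(\tbinom{x(e)}2-\tbinom{x'(e)}2\right)\ge\sum_{e\notin F}\big(\max(x(e),1)-x'(e)\big)\ge q.
\]
The new tuple thus has total overlap at most $\tau-(s-q)-q=\tau-s$.
\end{proof}

A tuple as in Claim~\ref{cl:reduce} has at most $\tau$ elements of multiplicity two or more. We try all choices of these elements and their patterns. There are at most $(2^{k+1}L\tau+1)^\tau=2^{\Oh(\tau^2\log\tau)}$ choices, and each determines all overlaps. For each choice that meets the bounds, we test whether the chosen parts are independent and can be completed to bases by disjoint sets of the other elements. This takes polynomial time by Proposition~\ref{prop:union}(b).
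\end{proof}

\section{Conclusion}\label{sec:concl}

For unweighted bases, the distance can be removed from the parameter if we give up two bases, or one when $k$ is even. Nothing has to be given up for three bases, for small overlaps, or for the matroids of Theorem~\ref{thm:exact}. With weights, no constant loss suffices. We have not settled the exact unweighted problem, and we leave the following questions.
\begin{itemize}
\item Is \DB{} FPT in $k$ on all matroids? The main obstacle is a large layer whose loads equal an integer. There every exchange within a single basis raises the total overlap, so the supply of Section~\ref{sec:exact} does not exist.
\item Does the second statement of Theorem~\ref{thm:main} hold for odd $k$? The missing case is $z(e)\approx1/2$, where the parity obstruction for binary codes appears.
\item Can $n_0$ in Theorem~\ref{thm:exact} be taken polynomial in $k$ and $1/\delta$?
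\end{itemize}

\end{document}
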